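\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\OO}{\mathcal{O}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[The Hasse principle for linear subspaces]
{The Hasse principle for linear subspaces on diagonal hypersurfaces}
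\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jahnel and Loughran determined the number fields $k$ and degrees $d \geq 3$ for which all diagonal surfaces satisfy the Hasse principle for lines. We solve this problem for linear subspaces of maximal dimension on diagonal hypersurfaces in every $\PP^n$. Their criterion persists for odd $n$, whereas for even $n$ there are always counter-examples. For subspaces of smaller positive dimension we find the answer when $d \geq n$, and also when $n$ is large, where it depends on the number of real places of $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X \subset \PP^n$ be a variety over a number field $k$, and call a linear subspace of dimension $r$ an \emph{$r$-plane}. One says that $X$ \emph{fails the Hasse principle for $r$-planes} if it contains an $r$-plane over each completion of $k$, but contains none over $k$. For $r=0$ this is the usual notion for rational points.

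Most work on linear subspaces concerns equations of small degree in many variables. It goes back to Birch \cite{Bir57}; see \cite{Bra17} and \cite{BCR26} for later results over number fields. Jahnel and Loughran studied the opposite situation of surfaces with finitely many lines, first for del Pezzo surfaces \cite{JL15} and then for diagonal surfaces \cite{JL16}. Consider the condition
\begin{equation} \label{eqn:JL}
	\HH^1(k(\mu_d)/k,\mu_d)=0, \qquad \mbox{and} \qquad -1 \notin k^{*d} \mbox{ if $d$ is even}.
\end{equation}
Their main result \cite[Thm.~1.1]{JL16} is that, for $d \geq 3$, all diagonal surfaces of degree $d$ over $k$ satisfy the Hasse principle for lines if and only if \eqref{eqn:JL} holds.

This paper treats diagonal hypersurfaces
\begin{equation} \label{eqn:diagonal}
	a_0x_0^d + \cdots + a_nx_n^d = 0, \qquad a_i \in k^*,
\end{equation}
of any dimension. We say that the Hasse principle for $r$-planes \emph{fails for $(k,d,n)$} if some hypersurface \eqref{eqn:diagonal} fails it, and that it \emph{holds for $(k,d,n)$} otherwise. Over $\bar k$, the largest linear subspaces of \eqref{eqn:diagonal} have dimension $\lfloor (n-1)/2 \rfloor$. For these we obtain a complete answer, of which the theorem of Jahnel and Loughran is the case $n=3$.

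\begin{theorem} \label{thm:maximal}
	Let $k$ be a number field, let $d,n \geq 3$ and let $r = \lfloor (n-1)/2 \rfloor$. The Hasse principle for $r$-planes holds for $(k,d,n)$ if and only if $n$ is odd and \eqref{eqn:JL} holds.
\end{theorem}

The positive part is proved by Fourier analysis on a finite subgroup of $k^*/k^{*d}$, which replaces the study of Galois groups in \cite{JL16}. For the necessity of \eqref{eqn:JL} we use the surfaces constructed in \cite{JL16}, together with an analogue of Witt cancellation.

For even $n$, cancellation reduces us to finding a diagonal plane curve which fails the Hasse principle for points. Over $\QQ$, the first such curve is due to Selmer \cite{Sel51}. Halberstadt and Kraus \cite{HK02} gave examples in prime degrees below $100$, and Kraus \cite{Kra25} has treated all odd prime degrees. We need such a curve for every $k$ and every $d \geq 3$, and construct one in \S\ref{sec:curves}.

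Subspaces of smaller dimension move in families, and here counter-examples exist over a wide range.

\begin{theorem} \label{thm:fail}
	Let $k$ be a number field, $d \geq 3$, $r \geq 1$ and $n \geq 2r+2$. The Hasse principle for $r$-planes fails for $(k,d,n)$ in each of the following cases.
	\begin{enumerate}
		\item $n \leq dr$ and $n+1 < \frac{2}{3}(d+1)(r+1)$.
		\item $d$ is even, $k$ has a real place, and $n+1 < (2d+1)(r+1)$.
		\item $d$ is even and $k$ has at least three real places.
	\end{enumerate}
\end{theorem}

For lines, condition $(1)$ is just $n \leq d$, and for planes it is $n \leq 2d$. It holds for all $r \geq 1$ when $n \leq d$, so the two theorems give the following.

\begin{corollary}
	Let $k$ be a number field, $d \geq n \geq 3$ and $1 \leq r \leq (n-1)/2$. The Hasse principle for $r$-planes holds for $(k,d,n)$ if and only if $n=2r+1$ and \eqref{eqn:JL} holds.
\end{corollary}

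Condition $(3)$ puts no upper bound on $n$. Thus over a totally real cubic field, for example, there are diagonal quartics in arbitrarily many variables which fail the Hasse principle for lines. Our last result shows that $(3)$ is the only case in which the failure persists for large $n$.

\begin{theorem} \label{thm:hold}
	Let $k$ be a number field and $d \geq 3$. Suppose that $d$ is odd or that $k$ has at most two real places. Then there is a constant $C=C(k,d)$ such that the Hasse principle for $r$-planes holds for $(k,d,n)$ whenever $n+1 \geq C(r+1)$.
\end{theorem}

These results settle all $n$ and all $r \geq 1$ when $d$ is even and $k$ has at least three real places. For other $(k,d)$ they show that the largest $n$ admitting a counter-example has order of magnitude $r$, but we do not decide the cases lying between the bounds of Theorems \ref{thm:fail} and \ref{thm:hold}. By Lemma \ref{lem:cancel}, a positive answer for such a pair $(n,r)$ would imply the Hasse principle for rational points on all diagonal hypersurfaces of degree $d$ in $\PP^{n-2r}$.

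\subsection{Examples}
\subsubsection{Lines on a threefold}
Selmer's curve $3x_0^3+4x_1^3+5x_2^3=0$ has points everywhere locally and no point over $\QQ$. By Lemma \ref{lem:cancel}, the cubic threefold
$$3x_0^3+4x_1^3+5x_2^3+x_3^3-x_4^3=0$$
therefore fails the Hasse principle for lines. On the other hand \eqref{eqn:JL} holds for $(k,d)=(\QQ,3)$, so diagonal cubic fourfolds over $\QQ$ satisfy the Hasse principle for planes.

\subsubsection{Planes on a fivefold}
The cubic
$$x_0^3+2x_1^3+3x_2^3+4x_3^3+5x_4^3+10x_5^3+20x_6^3=0$$
fails the Hasse principle for planes over $\QQ$ for a more elementary reason. Any three disjoint sets of variables, each supporting a non-trivial zero, give a plane. Over $\QQ_2$, $\QQ_3$ and $\QQ_5$ respectively, we may use the pairs of coefficients
$$\{1,3\},\{2,10\},\{4,20\}; \qquad \{1,10\},\{2,20\},\{4,5\}; \qquad \{1,2\},\{3,4\},\{5,10\},$$
whose quotients are cubes. Over $\RR$ any pairs will do. For $p \geq 7$ the coefficients lie in at most three classes modulo cubes, which yields two pairs. The remaining three coefficients define a smooth cubic curve over $\FF_p$, and this has a point which lifts to $\QQ_p$.

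Over $\QQ$, no quotient of two coefficients is a cube. Given a rational plane, each set $B_j$ in Lemma \ref{lem:blocks} would then have at least $\frac52(e_j+1)$ elements. Summing over $j$ gives $7 \geq 15/2$, which is absurd.

\subsection*{Notation}
Throughout, $d \geq 3$ and $k$ is a number field. A finite place $v$ is identified with its normalised valuation. We write $F=\langle a_0,\dots,a_n\rangle$ for the form in \eqref{eqn:diagonal}, and $\perp$ for the sum of forms in separate variables.

If $F$ is defined over a field $K$, then $\iota_K(F)$ denotes the largest dimension of a subspace of $K^{n+1}$ on which $F$ vanishes. It depends only on the classes of the $a_i$ in $K^*/K^{*d}$, and $F=0$ contains an $r$-plane over $K$ if and only if $\iota_K(F) \geq r+1$. A set $B$ of indices is \emph{isotropic} over $K$ if $\sum_{i \in B} a_ix_i^d$ has a non-trivial zero over $K$. Thus a pair $\{i,j\}$ is isotropic if and only if $-a_i/a_j \in K^{*d}$. If there are $t$ disjoint isotropic sets, then $\iota_K(F) \geq t$.

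For Galois cohomology and class field theory we refer to \cite{NSW08}.

\section{Generalities}

In this section $K$ is a field of characteristic zero and $F=\langle a_0,\dots,a_n\rangle$ with $a_i \in K^*$.

\subsection{Cancellation}

\begin{lemma} \label{lem:cancel}
	We have $\iota_K(F \perp \langle 1,-1\rangle) = \iota_K(F)+1$. In particular, if the Hasse principle for $r$-planes fails for $(k,d,n)$, then the Hasse principle for $(r+j)$-planes fails for $(k,d,n+2j)$, for all $j \geq 0$.
\end{lemma}
\begin{proof}
	The inequality $\geq$ is clear. Let $F(\mathbf{x})+y^d-z^d$ vanish on a subspace $V$, let $V' = V \cap \{y=z\}$, and let $\pi$ be the projection to the $\mathbf{x}$-coordinates. Then $F$ vanishes on $\pi(V')$. If $\pi$ is injective on $V'$, then $\dim \pi(V') \geq \dim V-1$.

	Otherwise $(\mathbf{0},1,1) \in V$. For each $(\mathbf{x},y,z) \in V$, the polynomial $F(\mathbf{x})+(y+t)^d-(z+t)^d$ in $t$ is then zero. Its coefficient of $t^{d-1}$ is $d(y-z)$. Hence $V'=V$, and $\dim \pi(V') = \dim V - 1$.
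\end{proof}

\subsection{The shape of a linear subspace}

We use the following splitting theorem. For related bounds on sums of powers of linear forms, see \cite{BBS08} and \cite{Sla15}.

\begin{theorem}[Lovitz--Petrov \cite{LP23}] \label{thm:LP}
	Let $E$ be a finite multiset of at least two non-zero tensors $u_{i,1} \otimes \cdots \otimes u_{i,d}$ over a field. For each $h$, let $\delta_h$ be the dimension of the span of the factors $u_{i,h}$. If the span of $E$ has dimension at most $\sum_{h=1}^d (\delta_h-1)$, then $E$ can be divided into two non-empty parts whose spans meet trivially.
\end{theorem}

Given a subspace $V \subset K^{n+1}$, we write $\ell_i \in V^*$ for the restriction of $x_i$ to $V$.

\begin{lemma} \label{lem:blocks}
	Suppose that $\iota_K(F) \geq r+1$. Then there are disjoint isotropic sets $B_1,\dots,B_t$ and integers $e_1,\dots,e_t \geq 0$ with
	$$\#B_j \geq de_j+2 \quad \mbox{for all } j, \qquad \sum_{j=1}^t (e_j+1) \geq r+1.$$
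\end{lemma}
\begin{proof}
	Let $F$ vanish on a subspace $V$ of dimension $r+1$. As the characteristic is zero, we have $\sum_i a_i \ell_i^{\otimes d}=0$. Partition $\{i : \ell_i \neq 0\}$ into sets $B_j$, each minimal among the non-empty sets over which the subsum vanishes. Evaluating at a suitable vector of $V$ shows that $B_j$ is isotropic. Let $e_j+1$ be the dimension of the span of the $\ell_i$ with $i \in B_j$. The $\ell_i$ together span $V^*$, which gives the second inequality.

	Suppose that the tensors $a_i\ell_i^{\otimes d}$, $i \in B_j$, could be divided into two non-empty parts whose spans meet trivially. Then each part would have sum zero, contrary to minimality. By Theorem \ref{thm:LP}, these tensors therefore span a space of dimension at least $de_j+1$. They are linearly dependent, so $\#B_j \geq de_j+2$.
\end{proof}

As a first consequence we recover a familiar fact, which reflects the description of the linear subspaces of middle dimension on a Fermat variety (cf.~\cite{DS16}).

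\begin{lemma} \label{lem:pairs}
	Let $n=2r+1$. Then $\iota_K(F) \geq r+1$ if and only if the indices can be partitioned into isotropic pairs.
\end{lemma}
\begin{proof}
	One direction is clear. For the other, Lemma \ref{lem:blocks} gives
	$$2(r+1) \geq \sum_j \#B_j \geq \sum_j (de_j+2) \geq 2(r+1)+(d-2)\sum_j e_j.$$
	Hence equality holds throughout, each $e_j$ is zero, and the $B_j$ are pairs which cover all indices.
\end{proof}

\begin{lemma} \label{lem:small}
	Suppose that $n \leq dr$, that $n+1<\frac23(d+1)(r+1)$, and that $\iota_K(F) \geq r+1$. Then there is an isotropic set with at most $\min\{2d,(n+1)/2\}$ elements.
\end{lemma}
\begin{proof}
	Apply Lemma \ref{lem:blocks}. If $t=1$ then $n+1 \geq dr+2$, which is excluded. So the smallest $B_j$ has at most $(n+1)/2$ elements. Suppose that it has more than $2d$ elements. Then
	$$3\,\#B_j \geq 2(d+1)(e_j+1) \quad \mbox{for all } j.$$
	Indeed, for $e_j \leq 1$ this follows from $3(2d+1) \geq 4(d+1)$, and for $e_j \geq 2$ it follows from the identity
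	$$3(de_j+2)-2(d+1)(e_j+1)=(d-2)(e_j-2).$$
	Summing over $j$ contradicts the bound on $n$.
\end{proof}

At a real place one can say much more, however large $n$ may be.

\begin{lemma} \label{lem:real}
	Let $d$ be even, let $K \subset \RR$, and let $J=\{j : a_j<0\}$. Suppose that $F$ vanishes on a subspace $V \subset K^{n+1}$ of dimension $r+1$. Then $\#J \geq r+1$. If $\#J=r+1$, then the following hold.
	\begin{enumerate}
		\item[$(a)$] The $\ell_j$ with $j \in J$ form a basis of $V^*$, and every $\ell_i$ is a multiple of one of them.
		\item[$(b)$] There are $r+1$ disjoint sets which are isotropic over $K$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	A non-zero vector killed by all $\ell_j$ with $j \in J$ would give a positive value of $F$. So these forms span $V^*$, and $\#J \geq r+1$. Suppose that equality holds, and write $\ell_i=\sum_{j \in J} c_{ij}\ell_j$. For distinct $j,h \in J$, the coefficient of $\ell_j^2\ell_h^{d-2}$ in $\sum_i a_i\ell_i^d=0$ gives
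	$$\sum_{i \notin J} a_i c_{ij}^2c_{ih}^{d-2}=0.$$
	All terms are non-negative, so $c_{ij}c_{ih}=0$ for each $i$. This proves $(a)$. The vectors of the dual basis of $V$ are now zeros of $F$ with disjoint supports, which proves $(b)$.
\end{proof}

\section{Positive results}

\subsection{Subspaces of middle dimension}
We begin with the sufficiency of \eqref{eqn:JL}. The passage from $k$ to $k(\mu_d)$ in the proof is as in \cite{JL16}.

\begin{proposition} \label{prop:Fourier}
	Let $n=2r+1$ and suppose that \eqref{eqn:JL} holds. If the hypersurface \eqref{eqn:diagonal} contains an $r$-plane over all but finitely many completions of $k$, then it contains an $r$-plane over $k$.
\end{proposition}
\begin{proof}
	Let $K=k(\mu_d)$, and let $A$ be the subgroup of $k^*/k^{*d}$ generated by $-1,a_0,\dots,a_n$. By inflation-restriction,
	$$\ker(k^*/k^{*d} \to K^*/K^{*d})=\HH^1(K/k,\mu_d)=0.$$
	Kummer theory thus identifies the Galois group of $K(A^{1/d})/K$ with $\Hom(A,\mu_d)$. After embedding $\mu_d$ in $\CC^*$, this is the full character group of $A$.

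	Let $\chi$ be a character of $A$. By the Chebotarev density theorem there is a place $w$ of $K$, unramified in $K(A^{1/d})$ and with Frobenius element $\chi$, such that the hypersurface contains an $r$-plane over $K_w$. Every element of $A$ which is a $d$th power in $K_w$ lies in $\ker \chi$. By Lemma \ref{lem:pairs}, the indices can therefore be partitioned into pairs $\{i,j\}$, depending on $\chi$, with
	\begin{equation} \label{eqn:paired}
		\chi(a_i)=\chi(-1)\chi(a_j).
	\end{equation}
	For $a \in A$, let $f(a)$ be the number of $i$ such that $a_i$ has class $a$. Put $\widehat f(\chi)=\sum_i \chi(a_i)$, so that
	\begin{equation} \label{eqn:inversion}
		\#A \cdot f(a)=\sum_\chi \widehat f(\chi)\chi(a)^{-1}.
	\end{equation}

	Let $d$ be odd. Then $-1$ is trivial in $A$, and \eqref{eqn:paired} gives $\widehat f(\chi) \in 2\ZZ[\mu_d]$ for every $\chi$. By \eqref{eqn:inversion}, the rational number $\#A \cdot f(a)/2$ is an algebraic integer. As $\#A$ is odd, $f(a)$ is even for all $a$.

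	Let $d$ be even. Then \eqref{eqn:paired} gives $\widehat f(\chi)=0$ whenever $\chi(-1)=-1$. By \eqref{eqn:inversion} we have $f(a)=f(-a)$ for all $a$. Moreover $a \neq -a$ in $A$, by \eqref{eqn:JL}.

	In either case the indices can be partitioned into pairs which are isotropic over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hold}}
There is an integer $C \geq 8$, depending on $k$ and $d$, with the following property: a diagonal form of degree $d$ over $k$ in $C$ variables has a non-trivial zero over $k$ as soon as it has one at each real place. Indeed, smooth hypersurfaces of degree $d$ in more than $(d-1)2^d$ variables satisfy the Hasse principle by Skinner \cite{Ski97}. At finite places $v \nmid d$, a diagonal form in more than $d^2$ variables has a non-trivial zero by the Chevalley--Warning theorem and Hensel's lemma. At each of the finitely many $v \mid d$, sufficiently many variables guarantee such a zero by Brauer \cite{Bra45}.

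Let $n+1 \geq C(r+1)$, and suppose that \eqref{eqn:diagonal} contains an $r$-plane everywhere locally. It suffices to find $r+1$ disjoint sets of size $C$, each isotropic at all real places. If $d$ is odd or there are no real places, then any such sets will do.

So let $d$ be even, and let $v,w$ be the real places, possibly with $v=w$. At each of them, choose a sign taken by at least half of the coefficients and call it the majority sign. By Lemma \ref{lem:real} applied to $\pm F$, there are sets $J_v,J_w$ of $r+1$ indices whose coefficients have the other sign at $v$ and at $w$, respectively. Choose a bijection $\tau: J_v \to J_w$ which is the identity on $J_v \cap J_w$. The $r+1$ sets $\{i,\tau(i)\}$, $i \in J_v$, are disjoint.

Add to each of them an unused index of majority sign at $v$, and one of majority sign at $w$. This is possible, since before each choice fewer than $4(r+1) \leq (n+1)/2$ indices have been used. Each set now contains both signs at both places, and we enlarge the sets to disjoint sets of size $C$. \qed

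\section{Existence of counter-examples}

\subsection{An existence result}
Fix a finite set $S_0$ of places of $k$, containing the archimedean places and those dividing $d$, such that
\begin{equation} \label{eqn:Weil}
	\begin{gathered}
	\mbox{if $v \notin S_0$, then any three coefficients whose valuations}\\
	\mbox{are divisible by $d$ form an isotropic set over $k_v$.}
	\end{gathered}
\end{equation}
Such a set exists by the Hasse--Weil bound and Hensel's lemma. We shall choose coefficients by means of the following standard form of Dirichlet's theorem.

\begin{lemma} \label{lem:Dirichlet}
	Let $S \supset S_0$ be a finite set of places and let $c_v \in k_v^*$ for $v \in S$. There are a finite abelian extension $H/k$, unramified outside $S$, and an element $\sigma \in \Gal(H/k)$ with the following property. For each place $w \notin S$ with Frobenius element $\sigma$, there exists $a \in k^*$ such that
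	$$a \in c_vk_v^{*d} \ \mbox{ for } v \in S, \qquad w(a)=1, \qquad v(a)=0 \ \mbox{ for } v \notin S \cup \{w\}.$$
	If $c_v=1$ for all $v \in S$, then one may take $\sigma=1$.
\end{lemma}
\begin{proof}
	The group $U=\prod_{v \in S} k_v^{*d} \times \prod_{v \notin S} \OO_v^*$ is open in the id\`eles. Let $H$ be the class field of $k^*U$, and let $\sigma^{-1}$ be the Artin symbol of $(c_v)_{v \in S}$. Consider the id\`ele with components $c_v$ at $v \in S$, a uniformiser at $w$, and $1$ elsewhere. It has trivial Artin symbol, so it lies in $aU$ for some $a \in k^*$.
\end{proof}

\subsection{Plane curves} \label{sec:curves}

\begin{proposition} \label{prop:curve}
	There exist $b,c \in k^*$ such that the curve
	\begin{equation} \label{eqn:curve}
		x^d-by^d=cz^d
	\end{equation}
	has a point over every completion of $k$, but no point over $k$.
\end{proposition}

The plan is to factorise the left-hand side over a pure extension $L$ of $k$, and to choose $c$ by the Chebotarev density theorem. This goes back to Cohen \cite{Coh07} and Kraus \cite{Kra16,Kra25}. The obstruction will come from a character of $L$, which we obtain from a vanishing cup product, in the spirit of \cite{SS19}.

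Let $p$ be an odd prime dividing $d$ if there is one, and let $p=2$ otherwise. Put $m=d/p$, and note that $m$ is even if $p=2$. Let $M$ be the Galois module $\Hom(\mu_p,\ZZ/p\ZZ)$. For a non-zero element $b$ of a field, we write $(b)$ for its Kummer class with coefficients in $\mu_p$.

\begin{lemma} \label{lem:psi}
	There exist $\psi \in \HH^1(k,M)$, $b \in k^*$ and finite places $w_1,w_2 \nmid d$ such that the following hold.
	\begin{enumerate}
		\item $\psi$ is trivial at the archimedean places and at the places above $p$.
		\item $v(b)=1$ at every place $v$ where $\psi$ is ramified.
		\item $\psi$ is ramified at $w_1$ and unramified at $w_2$, and $w_2(b)=1$.
		\item $(b) \cup \psi=0$ in $\HH^2(k,\ZZ/p\ZZ)$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $k'=k(\mu_p)$ and identify $M$ with $\mu_p$ over $k'$. Let $w_1 \nmid d$ split completely in $k'$. By weak approximation, choose $a \in k'^*$ which is a $p$th power at all places above $p$ and $\infty$, has valuation $1$ at one place above $w_1$, and has valuation $0$ at the others. Put $\psi=\Cor_{k'/k}(a)$. The localisation of a corestriction is the sum of the local corestrictions. Hence $(1)$ holds and $\psi$ is ramified at $w_1$.

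	Let $\Spec E$ be the $M$-torsor of class $\psi$. Then $E$ is \'etale of degree $p$ over $k$, and $\psi$ restricts to zero over $E$. If $\psi$ is ramified at $v$, then $v \nmid p$, so the inertia group at $v$ acts trivially on $M$ and $\psi$ maps it onto $M$. It therefore permutes the geometric points of $\Spec E$ transitively. Thus $E$ is a field, totally ramified at each such $v$.

	Let $w_2 \nmid d$ split completely in $E$, so that $\psi$ is trivial at $w_2$. Choose $\beta \in E^*$ of valuation $1$ above each place where $\psi$ is ramified, of valuation $1$ at one place above $w_2$, and of valuation $0$ at the other places above $w_2$. Then $b=N_{E/k}(\beta)$ satisfies $(2)$ and $(3)$. Finally $(b) \cup \psi=\Cor_{E/k}((\beta) \cup \psi|_E)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
	Take $\psi,b,w_1,w_2$ as in Lemma \ref{lem:psi}. Put $\Gamma=\Gal(\bar k/k)$ and $T=\{\theta \in \bar k : \theta^p=b\}$. Fix $\theta_0 \in T$, let $L=k(\theta_0)$, and let $\kappa(g)=g(\theta_0)/\theta_0$ for $g \in \Gamma$. Since $w_2(b)=1$, we have $[L:k]=p$.

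	\medskip \noindent \emph{Step 1: a character of $L$.}
	Let $P$ be the $\Gamma$-module of all functions $T \to \ZZ/p\ZZ$. By Shapiro's lemma, $\HH^1(k,P)=\HH^1(L,\ZZ/p\ZZ)$. Here the inclusion of the constant functions induces restriction, and summation over $T$ induces corestriction. The same is true for $k_v$ and $L_v=L \otimes_k k_v$.

	Let $W \subset P$ consist of those $f$ for which there exists $\lambda_f \in M$ with
	$$f(\zeta\theta)=f(\theta)+\lambda_f(\zeta) \qquad \mbox{for all } \zeta \in \mu_p, \ \theta \in T.$$
	The map $f \mapsto \lambda_f$ gives an exact sequence of $\Gamma$-modules
	\begin{equation} \label{eqn:W}
		0 \to \ZZ/p\ZZ \to W \to M \to 0.
	\end{equation}
	Let $s(\lambda) \in W$ be the lift of $\lambda \in M$ which vanishes at $\theta_0$. Then $gs(\lambda)=s(g\lambda)-(g\lambda)(\kappa(g))$, so the connecting map of \eqref{eqn:W} sends $\psi$ to $-(b) \cup \psi=0$. Hence $\psi$ lifts to a cocycle $\phi: \Gamma \to W$. We represent $\psi$ by the cocycle $g \mapsto \lambda_{\phi(g)}$, and let $\chi \in \HH^1(L,\ZZ/p\ZZ)$ be the image of $\phi$.

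	If $p$ is odd, then every $f \in W$ has sum zero over $T$. If $p=2$, then $m$ is even. In both cases $m\Cor$ kills the image of $\HH^1(k_v,W)$ in $\HH^1(L_v,\ZZ/p\ZZ)$. For any $\chi'$ in this image, the projection formula gives
	\begin{equation} \label{eqn:scaling}
		\Cor_{L_v/k_v}(\chi' \cup (u^m))=0 \qquad \mbox{for all } u \in k_v^*.
	\end{equation}

	\medskip \noindent \emph{Step 2: the choice of $c$.}
	Let $K=k(\mu_d)$ and $\Gamma_K=\Gal(\bar k/K)$. For $g \in \Gamma_K$ and $f \in W$ we have $gf=f-\lambda_f(\kappa(g))$. Hence for $g,h \in \Gamma_K$,
	$$\phi(gh)=\phi(g)+\phi(h)-\psi(h)(\kappa(g)).$$
	The commutator $\gamma=gh(hg)^{-1}$ acts trivially on $W$. So $\phi(\gamma)=\phi(gh)-\phi(hg)$, and this is the constant function
	$$\psi(g)(\kappa(h))-\psi(h)(\kappa(g)).$$
	Choose $g$ in an inertia group at $w_1$ with $\psi(g) \neq 0$, and $h$ in an inertia group at $w_2$ with $\kappa(h) \neq 1$. Both lie in $\Gamma_K$, as $w_1,w_2 \nmid d$, and $\psi(h)=0$. Thus $\phi(\gamma)$ is a non-zero constant.

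	Let $S \supset S_0$ be a finite set containing all places where $v(b) \neq 0$ or $\phi$ is ramified. Let $H$ be given by Lemma \ref{lem:Dirichlet} with all $c_v=1$. The field $HK(b^{1/d})$ is Galois over $k$ and abelian over $K$, so $\gamma$ acts trivially on it. Let $\Omega/k$ be a finite Galois extension containing this field, such that $\phi$ factors through $\Gal(\Omega/k)$. Choose a place $w \notin S$, unramified in $\Omega$, whose Frobenius class contains the image of $\gamma$.

	Then $w$ splits completely in $HK(b^{1/d})$. Hence $b \in k_w^{*d}$, and there exists $c \in k^*$ with
	$$c \in k_v^{*d} \ \mbox{ for } v \in S, \qquad w(c)=1, \qquad v(c)=0 \ \mbox{ for } v \notin S \cup \{w\}.$$
	The curve \eqref{eqn:curve} thus has a point with $y=0$ at each $v \in S$, and a point with $z=0$ at $w$. It has a point at every other place by \eqref{eqn:Weil}. Moreover, on a decomposition group at $w$ the cocycle $\phi$ is an unramified homomorphism which sends Frobenius to the non-zero constant $\phi(\gamma)$. So, over $L_w$, the class $\chi$ is the restriction of a non-zero unramified class $\chi_w \in \HH^1(k_w,\ZZ/p\ZZ)$.

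	\medskip \noindent \emph{Step 3: there is no rational point.}
	Suppose that $(x,y,z) \in k^3$ is a non-zero solution of \eqref{eqn:curve}. Then $\xi=x^m-\theta_0y^m \in L$ is non-zero and has norm $cz^d$. Put
	$$\mathcal{A}=\Cor_{L/k}(\chi \cup (\xi)) \in \HH^2(k,\mu_p) \subset \Br k.$$
	For any place $v$ and any $\eta \in \HH^1(k_v,\ZZ/p\ZZ)$, the projection formula gives
	\begin{equation} \label{eqn:constant}
		\Cor_{L_v/k_v}(\eta|_{L_v} \cup (\xi))=\eta \cup (c).
	\end{equation}
	In particular $\mathcal{A}_w=\chi_w \cup (c)$, which is non-zero because $w(c)=1$. We show that $\mathcal{A}_v=0$ for all $v \neq w$. This contradicts the reciprocity law for $\Br k$, and so finishes the proof. Note that $v(c) \equiv 0 \bmod d$ at all finite places $v \neq w$.

	First let $v$ be archimedean or above $p$. Then $\psi$ is trivial at $v$, so by \eqref{eqn:W} the class $\chi$ is locally a restriction from $k_v$. As $c \in k_v^{*d}$, formula \eqref{eqn:constant} gives $\mathcal{A}_v=0$.

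	Next let $v \nmid p$ be finite, with $v \neq w$ and $v(b) \not\equiv 0 \bmod d$. Then $v(by^d)$ cannot equal a finite value of $v(x^d)$ or $v(cz^d)$. So \eqref{eqn:curve} forces $v(x^d)=v(cz^d)<v(by^d)$. Thus $\xi/x^m$ is a principal unit, and hence a $p$th power, in each factor of $L_v$. Now \eqref{eqn:scaling} gives $\mathcal{A}_v=0$.

	Finally let $v \nmid p$ be finite, with $v \neq w$ and $v(b) \equiv 0 \bmod d$. Then $L_v$ and $W$ are unramified, and so is $\psi$ by Lemma \ref{lem:psi}$(2)$. As $\HH^2(\widehat{\ZZ},\ZZ/p\ZZ)=0$, the class $\psi$ lifts to an unramified class in $\HH^1(k_v,W)$. Let $\chi'$ be its image in $\HH^1(L_v,\ZZ/p\ZZ)$. By \eqref{eqn:W} we have $\chi=\chi'+\eta|_{L_v}$ for some $\eta \in \HH^1(k_v,\ZZ/p\ZZ)$. If $v \notin S$ we may take $\chi'=\chi$ and $\eta=0$, while if $v \in S$ then $c \in k_v^{*d}$. In either case \eqref{eqn:constant} shows that
	$$\mathcal{A}_v=\Cor_{L_v/k_v}(\chi' \cup (\xi)).$$

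	Extend $v$ to $\bar k_v$ and put $\nu=\min\{v(x^m),v(\theta_0y^m)\}$, which lies in $m\ZZ$. The $p$ conjugates $x^m-\theta y^m$ of $\xi$ have valuation at least $\nu$. Since $v \nmid p$, at most one of them has valuation greater than $\nu$. Their product has valuation $v(cz^d)$, and $v(cz^d)-p\nu$ is divisible by $d$. So all of their valuations are congruent to $\nu$ modulo $p$. Choosing $u \in k_v^*$ with $v(u)=\nu/m$, we see that $\xi/u^m$ has valuation divisible by $p$ in each factor of $L_v$. As $\chi'$ is unramified, $\chi' \cup (\xi/u^m)=0$. Together with \eqref{eqn:scaling}, this gives $\mathcal{A}_v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maximal}}
Let $n=2r+1$. If \eqref{eqn:JL} holds, then the Hasse principle for $r$-planes holds by Proposition \ref{prop:Fourier}. If not, then the Hasse principle for lines fails for $(k,d,3)$ by \cite[Thm.~1.1]{JL16}, and we apply Lemma \ref{lem:cancel} with $j=r-1$. For $n=2r+2$, we apply Lemma \ref{lem:cancel} with $j=r$ to the curve of Proposition \ref{prop:curve}. \qed

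\subsection{Prescribing the local behaviour}
With more variables, the failure of the Hasse principle has a different source. We arrange that each way of obtaining an $r$-plane is ruled out at some place, although every place admits at least one of them.

\begin{proposition} \label{prop:prescribe}
	Let $r \geq 1$. Suppose that $n+1 \geq 3(r+1)$, or that $d=3$ and $n \geq 2r+3$. Let $S$ be a finite set of places, and for $v \in S$ let $F_v=\langle a_{0,v},\dots,a_{n,v}\rangle$ be a form over $k_v$ with $\iota_{k_v}(F_v) \geq r+1$. Then there is a form $F=\langle a_0,\dots,a_n\rangle$ over $k$ such that $a_i \in a_{i,v}k_v^{*d}$ for all $i$ and all $v \in S$, and such that $\iota_{k_v}(F) \geq r+1$ at every place $v$.
\end{proposition}
\begin{proof}
	Note that $n \geq 5$. Enlarge $S$ to contain $S_0$, taking $F_v=\langle 1,-1,1,\dots\rangle$ at the new places. We choose the $a_i$ in turn by Lemma \ref{lem:Dirichlet}, with $c_v=a_{i,v}$ for $v \in S$. Let $w_i$ denote the place $w$ used for $a_i$; these places will be distinct.

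	Choose $a_0$ and $a_1$ with $w_0 \neq w_1$. Let $L$ be obtained from $k$ by adjoining one $d$th root of $-a_0/a_1$. It has degree $d$ and is totally ramified at $w_0$ and $w_1$.

	When choosing $a_3$, we add $w_0$ to the set of places in Lemma \ref{lem:Dirichlet}, with $c_{w_0}=-a_2$. When choosing $a_5$, we instead add $w_1$, with $c_{w_1}=-a_4$. For each $i \geq 2$, the resulting field $H$ is unramified at one of $w_0,w_1$ at least. Hence $H \cap L=k$ and $\Gal(HL/L) \cong \Gal(H/k)$. By the Chebotarev density theorem, infinitely many primes of $L$ which are unramified and of degree one over $k$ have Frobenius element $\sigma$. We take for $w_i$ a new place below one of them, so that $-a_0/a_1 \in k_{w_i}^{*d}$.

	It remains to consider the places $v \notin S$. Here $v(a_i) \equiv 0 \bmod d$ unless $v=w_i$. Suppose that $n+1 \geq 3(r+1)$. If $v$ is not one of the $w_i$, then \eqref{eqn:Weil} gives $r+1$ disjoint isotropic triples. If $v=w_i$, then there is an isotropic pair not containing $i$, namely $\{2,3\}$ for $i=0$, $\{4,5\}$ for $i=1$, and $\{0,1\}$ for $i \geq 2$. Apart from this pair and $i$ there are at least $3r$ indices, and these give $r$ disjoint isotropic triples.

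	Suppose instead that $d=3$ and $n \geq 2r+3$. At least $2r+3$ coefficients have valuation divisible by $3$, and they lie in at most three classes modulo cubes. We may therefore remove $r$ isotropic pairs from them in succession. At least three coefficients remain, and these form an isotropic set by \eqref{eqn:Weil}.
\end{proof}

\begin{lemma} \label{lem:anisotropic}
	Let $d,n,r$ be as in Proposition \ref{prop:prescribe}. There is a form $F$ over $k$, with $\iota_{k_v}(F) \geq r+1$ at every place $v$, for which no set of at most $\min\{2d,(n+1)/2\}$ indices is isotropic over $k$. Given a real place, one may also require that exactly $r+1$ coefficients be negative there.
\end{lemma}
\begin{proof}
	Let $m=\min\{2d,\lfloor (n+1)/2 \rfloor\}$. To each set $B$ of $m$ indices assign a different finite place $v=v_B \nmid d$ which splits completely in $k(\mu_d)$. Let $\pi$ be a uniformiser at $v$, and let $u$ be a unit whose reduction is not a $d$th power. The form
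	$$\sum_{j=0}^{d-1} \pi^j(y_j^d-uz_j^d)$$
	has no non-trivial zero over $k_v$. Indeed, if $(y_j,z_j) \neq (0,0)$, then the $j$th summand is non-zero and has valuation congruent to $j$ modulo $d$.

	Define $F_v$ by placing $m$ coefficients of this form in the positions $B$, their negatives in $m$ other positions, and $1,-1,1,\dots$ in the remaining positions. Then $B$ is not isotropic for $F_v$, but there are $\lfloor (n+1)/2 \rfloor \geq r+1$ disjoint isotropic pairs. A real form with exactly $r+1$ negative coefficients also has $r+1$ disjoint isotropic pairs. Now apply Proposition \ref{prop:prescribe}.
\end{proof}

One case of Theorem \ref{thm:fail} needs a separate construction. It uses a biquadratic field with cyclic decomposition groups, as does one of the constructions in \cite[\S4]{JL16}.

\begin{lemma} \label{lem:quartic}
	The Hasse principle for planes fails for $(k,4,7)$.
\end{lemma}
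\begin{proof}
	Choose rational primes $\alpha \equiv 1 \bmod 8$ and $\beta \equiv 1 \bmod 8\alpha$, both unramified in $k$. By quadratic reciprocity, one of $\alpha,\beta,\alpha\beta$ is a square in each completion of $\QQ$. Let $\Sigma$ consist of $2,\alpha,\beta$ and the primes below $S_0$. Choose distinct primes $q_1,\dots,q_4$, unramified in $k$ and congruent to $1$ modulo $16\prod_{\ell \in \Sigma}\ell$. Put
	$$F=\langle 1,-\alpha^2,-\beta^2,-\alpha^2\beta^2,q_1,-q_2,q_3,-q_4\rangle.$$

	At every place, the first four coefficients contain an isotropic pair. At the places above $\Sigma$ and $\infty$, the $q_i$ are fourth powers and give two more pairs. At the places above $q_i$, the first four coefficients are all fourth powers and give two pairs, while the three $q_j$ with $j \neq i$ give an isotropic triple by \eqref{eqn:Weil}. At any other place, \eqref{eqn:Weil} gives two triples disjoint from the first pair. So there are planes everywhere locally.

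	Each quotient of two coefficients has valuation $\pm 1$ or $\pm 2$ at some place, so no pair is isotropic over $k$. If there were a plane over $k$, then the sets in Lemma \ref{lem:blocks} would satisfy $\#B_j \geq 3(e_j+1)$. This would require at least nine variables.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Put $s=n+1-2(r+1) \geq 1$. If $s=1$, then Theorem \ref{thm:maximal} applies, so let $s \geq 2$. By Lemma \ref{lem:cancel}, it suffices to find a counter-example with the same value of $s$ and with $r$ replaced by any $r' \leq r$.

\medskip \noindent \emph{Case $(1)$.}
If $n+1 \geq 3(r+1)$ or $d=3$, then Lemma \ref{lem:anisotropic} applies. The form which it provides has no $r$-plane over $k$, by Lemma \ref{lem:small}.

Otherwise $d \geq 4$ and $s \leq r$. We pass to $(n',r')=(3s-1,s-1)$, for which $n'+1=3(r'+1)$. The inequality $n'+1<\frac23(d+1)(r'+1)$ holds as $d \geq 4$. The inequality $n' \leq dr'$ reads $(d-3)s \geq d-1$, and holds unless $(d,s)=(4,2)$. So outside this case the previous paragraph applies to $(n',r')$. If $(d,s)=(4,2)$, then $r \geq 2$, and we use Lemma \ref{lem:quartic}.

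\medskip \noindent \emph{Case $(2)$.}
If $n+1<3(r+1)$, then we pass to $(3s-1,s-1)$, which again satisfies $(2)$. So assume that $n+1 \geq 3(r+1)$. Take $F$ as in Lemma \ref{lem:anisotropic}, with exactly $r+1$ negative coefficients at some real place. By Lemma \ref{lem:real}$(b)$, an $r$-plane over $k$ would give $r+1$ disjoint sets isotropic over $k$. The smallest would have at most $(n+1)/(r+1)$ elements, and hence at most $\min\{2d,(n+1)/2\}$ elements. This contradicts the choice of $F$.

\medskip \noindent \emph{Case $(3)$.}
We may assume that $r=1$, so that $n=s+3 \geq 5$. By Proposition \ref{prop:prescribe}, there is a form $F$ with lines everywhere locally, whose negative coefficients at three given real places have the index sets $\{0,1\}$, $\{0,2\}$ and $\{1,2\}$. Suppose that there is a line over $k$, and apply Lemma \ref{lem:real}$(a)$ at these places. The first place shows that $\ell_2$ is a multiple of $\ell_0$ or of $\ell_1$. The other two show that $\ell_2$ is linearly independent of $\ell_0$ and of $\ell_1$, respectively. This is a contradiction. \qed

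\begin{thebibliography}{NSW08}

\bibitem[BBS08]{BBS08}
A.~Bia{\l}ynicki-Birula and A.~Schinzel, Representations of multivariate polynomials by sums of univariate polynomials in linear forms. \emph{Colloq. Math.} \textbf{112} (2008), 201--233.

\bibitem[Bir57]{Bir57}
B.~J.~Birch, Homogeneous forms of odd degree in a large number of variables. \emph{Mathematika} \textbf{4} (1957), 102--105.

\bibitem[Bra17]{Bra17}
J.~Brandes, Linear spaces on hypersurfaces over number fields. \emph{Michigan Math. J.} \textbf{66} (2017), 769--784.

\bibitem[Bra45]{Bra45}
R.~Brauer, A note on systems of homogeneous algebraic equations. \emph{Bull. Amer. Math. Soc.} \textbf{51} (1945), 749--755.

\bibitem[BCR26]{BCR26}
T.~Browning, S.~Chan and N.~Rome, Rational lines on pairs of quadrics and cubic hypersurfaces. arXiv:2611.17764.

\bibitem[Coh07]{Coh07}
H.~Cohen, \emph{Number theory. Vol.~I. Tools and Diophantine equations}. Graduate Texts in Mathematics 239, Springer, 2007.

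\bibitem[DS16]{DS16}
A.~Degtyarev and I.~Shimada, On the topology of projective subspaces in complex Fermat varieties. \emph{J. Math. Soc. Japan} \textbf{68} (2016), 975--996.

\bibitem[HK02]{HK02}
E.~Halberstadt and A.~Kraus, Courbes de Fermat: r\'esultats et probl\`emes. \emph{J. reine angew. Math.} \textbf{548} (2002), 167--234.

\bibitem[JL15]{JL15}
J.~Jahnel and D.~Loughran, The Hasse principle for lines on del Pezzo surfaces. \emph{Int. Math. Res. Not.} (2015), 12877--12919.

\bibitem[JL16]{JL16}
J.~Jahnel and D.~Loughran, The Hasse principle for lines on diagonal surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{160} (2016), 107--119. arXiv:1503.05021.

\bibitem[Kra16]{Kra16}
A.~Kraus, Contre-exemples au principe de Hasse pour les courbes de Fermat. arXiv:1601.07698.

\bibitem[Kra25]{Kra25}
A.~Kraus, Courbes de Fermat et principe de Hasse. arXiv:2505.08363.

\bibitem[LP23]{LP23}
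B.~Lovitz and F.~Petrov, A generalization of Kruskal's theorem on tensor decomposition. \emph{Forum Math. Sigma} \textbf{11} (2023), e27. arXiv:2103.15633.

\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}. Second edition, Springer, 2008.

\bibitem[SS19]{SS19}
K.~Schaefer and E.~Stubley, Class groups of Kummer extensions via cup products in Galois cohomology. \emph{Trans. Amer. Math. Soc.} \textbf{372} (2019), 6927--6980.

\bibitem[Sel51]{Sel51}
E.~S.~Selmer, The Diophantine equation $ax^3+by^3+cz^3=0$. \emph{Acta Math.} \textbf{85} (1951), 203--362.

\bibitem[Ski97]{Ski97}
C.~M.~Skinner, Forms over number fields and weak approximation. \emph{Compositio Math.} \textbf{106} (1997), 11--29.

\bibitem[S{\l}a15]{Sla15}
A.~S{\l}adek, Linear dependence of powers of linear forms. \emph{Ann. Math. Sil.} \textbf{29} (2015), 131--138.

\end{thebibliography}

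\end{document}
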